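\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm t}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\RPPT}{\mathrm{RPPT}}
\newcommand{\Gam}{\mathsf{Gamma}}
\newcommand{\Old}{\mathsf O}
\newcommand{\Young}{\mathsf Y}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[The local limit of preferential attachment models]{A necessary and sufficient condition for the local limit of preferential attachment models}
\author{Claude}
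\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an affine preferential attachment graph with varying out-degrees has a local limit. Garavaglia, Hazra, van der Hofstad and Ray proved convergence in probability to the random P\'olya point tree for four attachment rules, assuming i.i.d.\ out-degrees with a finite moment of order $p>1$. They asked for the exact condition, and conjectured the same limit for the simple graph obtained by sampling without replacement.

We prove that a finite mean is necessary and sufficient for their four rules, for the simple model, and for the conditional model of Berger et al. When the mean is finite, the convergence is almost sure, and it also holds in total variation with the ages included. When the mean is infinite, the size of the ball of radius two diverges.

The criterion extends to deterministic sequences of out-degrees and additive fitnesses, and the limit extends to every attachment rule that is asymptotically affine. The main tool is a contraction estimate, which couples any two such rules so that only $o(n)$ edges differ.
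\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preferential attachment models and their local limits}

In a preferential attachment model, vertices arrive one at a time and link to earlier vertices, favouring those of high degree. Barab\'asi and Albert \cite{BA} proposed this mechanism to explain the power-law degrees of real-world networks. In the affine case, a vertex of degree $d$ is chosen with probability proportional to $d+\delta$. This description leaves several choices open: whether loops and multiple edges are allowed, whether degrees are updated while a vertex places its edges, and how many edges each vertex brings. One expects only the last choice to affect the neighbourhood of a typical vertex.

Berger, Borgs, Chayes and Saberi \cite{BBCS} confirmed this for three rules with constant out-degree and $\delta\ge0$, and found the limit, the P\'olya point tree. Garavaglia, Hazra, van der Hofstad and Ray \cite[Theorem 1.5]{GHHR} allowed negative $\delta$ and i.i.d.\ out-degrees $M$ with $\E[M^p]<\infty$ for some $p>1$. For four rules, called (A), (B), (D) and (E), they proved local convergence in probability to the \emph{random P\'olya point tree}. In \cite[Section 1.5]{GHHR} they ask for the exact condition on $M$, conjecture that the simple model (F) has the same limit, and propose an extension to random fitnesses.

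\head{Main results and innovation of this paper}
We show that the exact condition is $\E[M]<\infty$, prove the conjecture on model (F), and include random additive fitnesses, again under the exact condition. We strengthen convergence in probability to almost sure convergence. We also remove the independence of the out-degrees, and replace the list of models by one condition on the attachment rule.

\subsection{The models}\label{sec:models}

We write $[n]=\{1,\dots,n\}$, and $y_S=\sum_{u\in S}y_u$ for a sequence $(y_u)$ and a set $S$.

The process starts from a fixed multigraph on $[n_0]$, the \emph{seed}, together with numbers $w_1>0$ and $w_2,\dots,w_{n_0}\ge0$. We put $m_u=0$ for $u\le n_0$. Each vertex $v>n_0$ has an \emph{out-degree} $m_v\in\N=\{1,2,\dots\}$ and an \emph{initial weight} $w_v\ge0$. We call the pairs $(m_v,w_v)$ the \emph{inputs}. They are deterministic unless stated otherwise. Random inputs are sampled first, and the graph is built conditionally on them.

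Vertex $v$ has \emph{slots} $(v,j)$, $j\in[m_v]$, which receive endpoints $e_{v,j}\in[v]$ when $v$ arrives. The undirected multigraph $G_n$ on $[n]$ consists of the seed edges and the edges $\{v,e_{v,j}\}$ with $v\le n$. The weight of $u$ at time $n$, the total weight, and the normalized weight are
\[
X_u(n)=w_u+\#\{(v,j):v\le n,\ e_{v,j}=u\},\qquad
\Lambda_n=m_{[n]}+w_{[n]},\qquad
\pi_n(u)=\frac{X_u(n)}{\Lambda_n}.
\]
If $u>n_0$ and $w_u=m_u+\delta_u$, then $X_u(n)$ is the degree of $u$ plus the additive fitness $\delta_u$. The setting of \cite{GHHR} is $\delta_u\equiv\delta$, with seed weights equal to the seed degrees plus $\delta$. We keep the names used there, and add model (G).

\head{Model (D)} The slots of $v$ are filled in order. Each endpoint is chosen from $[v-1]$ in proportion to the current weights, which are updated after every slot.

\head{Models (A) and (B)} These differ from (D) in that $v$ itself is also a candidate. If $\ell$ of the first $j-1$ slots formed loops, then $v$ competes for slot $j$ with weight $\ell+jw_v/m_v$ in (A), and with weight $\ell+(j-1)w_v/m_v$ in (B).

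\head{Model (E)} The endpoints $e_{v,1},\dots,e_{v,m_v}$ are independent samples from $\pi_{v-1}$.

\head{Model (F)} The endpoint $e_{v,j}$ is sampled from $\pi_{v-1}$ conditioned to avoid $e_{v,1},\dots,e_{v,j-1}$.

\head{Model (G)} The endpoints are sampled as in (E), conditioned to be all distinct. This is the affine form of the conditional model of \cite{BBCS}.

\medskip
Models (F) and (G) need $m_v$ available targets. In these two models we therefore \emph{truncate} $m_v$ to $\min\{m_v,n_v^+\}$, where $n_v^+=\#\{u<v:w_u>0\}$, and leave $w_v$ unchanged.

A general \emph{attachment rule} prescribes the law $Q_v$ of $(e_{v,j})_{j\in[m_v]}$ on $[v]^{m_v}$ as a function of all earlier endpoints.

\begin{definition}[Asymptotically affine rules]
Let $\eps_v=\dtv(Q_v,\pi_{v-1}^{\otimes m_v})$. The rule is \emph{asymptotically affine} if $\frac1n\sum_{n_0<v\le n}\eps_v\to0$ almost surely.
\end{definition}

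Throughout, $(M,W)$ is a random element of $\N\times[0,\infty)$ with law $\nu$ and $\Prob(W>0)>0$. We use two conditions on the inputs:
\begin{gather}
\text{the empirical distribution of }(m_v,w_v)_{v\le n}\text{ converges weakly to }\nu,\label{eq:weak}\\
\Lambda_n/n\longrightarrow\E[M+W]<\infty.\label{eq:mean}
\end{gather}

\subsection{Rooted vertex-marked graphs and marked local convergence}

The ball $B_r(v)$ consists of the vertices within distance $r$ of $v$, and of the edges with at least one endpoint at distance less than $r$. We write $|B_r(v)|$ for its number of vertices. The induced ball of radius $r$ is contained in $B_{r+1}(v)$, so induced balls give the same topology.

Vertex $v$ of $G_n$ carries the mark $(v/n,m_v,w_v)\in\Xi=[0,1]\times\N_0\times[0,\infty)$. As in \cite{GHHR}, the rescaled birth time $v/n$ is called the \emph{age}, so older vertices have smaller ages. Let $\mathcal G_\star$ be the Polish space of connected, locally finite, rooted multigraphs with marks in $\Xi$, up to isomorphism. A sequence converges in $\mathcal G_\star$ if, for every $r$, its $r$-balls are eventually isomorphic to that of the limit, by isomorphisms under which the marks converge; see \cite{AS,BS} and \cite[Chapter 2]{vdH}.

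\begin{definition}[Almost sure local convergence]
We say that $G_n$ converges \emph{vertex-marked locally almost surely} to a random element $(G,o)$ of $\mathcal G_\star$ if, with probability one,
\[
\frac1n\sum_{v\in[n]}h(G_n,v)\longrightarrow\E[h(G,o)]
\qquad\text{for all bounded continuous }h:\mathcal G_\star\to\mathbb R.
\]
\end{definition}

We write $o_n$ for a uniform vertex of $[n]$, independent of everything else.

\subsection{Definition of the random P\'olya point tree}

Suppose that $\E[M+W]<\infty$, and put
\[
\mu=\E[M],\qquad \kappa=\E[M+W],\qquad \chi=\E[W]/\kappa\in(0,1),\qquad \lambda(a)=a^{\chi-1}-1.
\]
Note that $1-\chi=\mu/\kappa$. Let $\Gam(s)$ be the Gamma law with shape $s$ and rate $1$, where $\Gam(0)$ is the unit mass at $0$.

Each node $\omega$ of the tree $\RPPT(M,W)$ has a mark $(A_\omega,M_\omega,W_\omega)$ and a \emph{strength} $\Gamma_\omega$. Each node other than the root $\varnothing$ has type $\Old$ or $\Young$, according to whether it is older or younger than its parent. The tree is built as follows, with all choices conditionally independent.
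\begin{enumerate}
\item The root has a uniform age on $(0,1)$, a pair $(M_\varnothing,W_\varnothing)$ of law $\nu$, and a strength of law $\Gam(W_\varnothing)$.
\item A node $\omega$ has $M_\omega$ children of type $\Old$, or $M_\omega-1$ if it is itself of type $\Young$. Such a child has age $A_\omega U^{1/\chi}$ with $U$ uniform on $(0,1)$, a pair $(M',W')$ of law $w\,\nu(dm,dw)/\E[W]$, and a strength of law $\Gam(W'+1)$.
\item The ages of the children of $\omega$ of type $\Young$ form a Poisson process on $(A_\omega,1]$ with intensity $(1-\chi)\Gamma_\omega A_\omega^{\chi-1}b^{-\chi}\,db$. Such a child has a pair $(M',W')$ of law $m\,\nu(dm,dw)/\mu$ and a strength of law $\Gam(W')$.
\end{enumerate}
The intensity in (3) has total mass $\Gamma_\omega\lambda(A_\omega)<\infty$, so the tree is locally finite. For $W=M+\delta$ it is the random P\'olya point tree of \cite[Section 1.4]{GHHR}.

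\subsection{Main results and discussion}

We begin with i.i.d.\ inputs, the setting of \cite{GHHR}.

\begin{theorem}[Local convergence holds exactly for finite mean]\label{thm:iid}
Let $(m_v,w_v)_{v>n_0}$ be i.i.d.\ copies of $(M,W)$, and let $G_n$ follow any of the models (A), (B), (D), (E), (F), (G).
\begin{enumerate}
\item[(a)] If $\E[M+W]<\infty$, then $G_n$ converges vertex-marked locally almost surely to $\RPPT(M,W)$.
\item[(b)] If $\E[M+W]<\infty$, then for every $r$ the balls $B_r(o_n)$ and $B_r(\varnothing)$ can be coupled as follows. With probability tending to one, there is a rooted isomorphism $\omega\mapsto v_\omega$ between them with
\[
v_\omega=\lceil nA_\omega\rceil\quad\text{and}\quad (m_{v_\omega},w_{v_\omega})=(M_\omega,W_\omega)\qquad\text{for all }\omega.
\]
\item[(c)] If $\E[M+W]=\infty$, then $|B_2(o_n)|\to\infty$ in probability. Hence no subsequence of $(G_n)$ has a local limit, with or without marks.
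\end{enumerate}
\end{theorem}

For $W=M+\delta$, the dividing condition is $\E[M]<\infty$. Parts (a) and (c) do not depend on independence, as the next theorem shows.

\begin{theorem}[Arbitrary inputs]\label{thm:det}
Assume \eqref{eq:weak}. For each of the six models, the following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{eq:mean} holds;
\item[(ii)] $G_n$ converges vertex-marked locally almost surely to some limit;
\item[(iii)] the sequence $|B_2(o_n)|$ is tight.
\end{enumerate}
In this case the limit is $\RPPT(M,W)$. If $\E[M+W]=\infty$, then $|B_2(o_n)|\to\infty$ in probability.
\end{theorem}

The sufficiency of \eqref{eq:mean} comes from the following general statement.

\begin{theorem}[Universality]\label{thm:univ}
Assume \eqref{eq:weak} and \eqref{eq:mean}. Under every asymptotically affine rule, $G_n$ converges vertex-marked locally almost surely to $\RPPT(M,W)$. Each of the six models is asymptotically affine.
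\end{theorem}

\head{Observations}
\begin{enumerate}
\item Weak convergence of the empirical distribution of the inputs is necessary for marked local convergence, because $(m_v,w_v)$ is part of the mark. It is not sufficient, even when $\Lambda_n/n$ is bounded. For example, let $w_v=m_v$, with $m_v=v/2$ when $v$ is a power of two and $m_v=1$ otherwise. Then \eqref{eq:mean} fails, so there is no local limit.
\item Theorem \ref{thm:det} applies to almost every realization of a stationary ergodic input sequence. The out-degree and the fitness of a vertex may be dependent in any way.
\item The choice $W=(M+\delta)_+$ corresponds to the attachment function $(d+\delta)_+$. Thus every $\delta$ with $\Prob(M+\delta>0)>0$ is covered, whereas \cite{GHHR} requires $\delta>-\inf\operatorname{supp}(M)$.
\item Theorem \ref{thm:iid}(b) amounts to $L^1$ convergence of the joint density of the ages. In \cite[Section 5]{GHHR} a pointwise density statement is given for (A), (B) and (D), and none for (E).
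\item Theorem \ref{thm:univ} allows arbitrary behaviour on a set of steps of density zero. It also allows $v$ to sample independently from an outdated distribution $\pi_{t(v)}$ with $t(v)/v\to1$, because $\dtv(\pi_t,\pi_{v-1})\le1-\Lambda_t/\Lambda_{v-1}$ for $t<v$. Delays of this kind were studied for trees in \cite{BBDS}.
\end{enumerate}

\head{A consequence of the main result}
In the setting of Theorem \ref{thm:univ}, the average degree of $G_n$ tends to $2\mu$. The root of the limit has mean degree $\mu+\E[W]\int_0^1\lambda(a)\,da=2\mu$ as well. So the degrees are almost surely uniformly integrable, and degree-weighted averages of bounded continuous functions also converge. In other words, the graph seen from a uniform edge end converges almost surely to the degree-biased random P\'olya point tree.

\head{Idea of proof}
The proof has three parts.

First, we treat model (D), whose edges are conditionally independent. We prove only lower bounds on the probabilities of finite labelled neighbourhoods. Their limits add up to one, so no upper bounds are needed. This lets us discard all vertices of large out-degree or strength, and no moment beyond the first appears.

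Second, we couple two rules and count the slots $\Delta_n$ in which they disagree. Up to a negligible error, a new slot disagrees with probability at most $\Delta_n/\Lambda_n$. There are about $\mu$ slots per step and $\Lambda_n\sim\kappa n$, so
\[
\limsup_{n\to\infty}\Delta_n/n\le(\mu/\kappa)\limsup_{n\to\infty}\Delta_n/n.
\]
Since $\mu<\kappa$, this forces $\Delta_n=o(n)$.

Third, when \eqref{eq:mean} fails, we show that a positive fraction of the vertices is adjacent to vertices with very many distinct neighbours.

\head{Relation to the literature}
The urn representation and the idea of coupling different rules come from \cite{BBCS}. S\'enizergues \cite{Sen} extended the representation to general fitness sequences. The computation of neighbourhood probabilities through the densities of the ages follows \cite{GHHR} and \cite[Chapter 5]{vdH}. The couplings in \cite{BBCS,GHHR} control the edges at one vertex at a time, and that of \cite{GHHR} uses $p$-th moments of the degrees. We control the total number of disagreements instead.

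Banerjee, Deka and Olvera-Cravioto \cite{BDO} need only a finite mean out-degree for collapsed branching processes, but they treat in-components and not undirected neighbourhoods. Lo \cite{Lo} found the local limit of trees with bounded i.i.d.\ additive fitness, with a rate in total variation. Almost sure convergence for trees goes back to Rudas, T\'oth and Valk\'o \cite{RTV}. Degree distributions were studied in \cite{DEHH,MPS} for random out-degrees and in \cite{LO} for additive fitness, in both cases including infinite means.

\head{Open problems}
We do not prove pointwise convergence of the age densities for models (E), (F) and (G). Multiplicative fitness, and the model of Dereich and M\"orters \cite{DM}, are also outside the scope of this paper.

\head{Structure of the rest of the article}
Section \ref{sec:urn} gives the urn description of model (D), and Section \ref{sec:prelim} collects preliminary results. Section \ref{sec:local} analyses the neighbourhoods in model (D). Section \ref{sec:coupling} contains the coupling and the proofs of Theorems \ref{thm:univ} and \ref{thm:iid}(b). Section \ref{sec:nec} proves necessity and completes the remaining proofs.

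\section{P\'olya urn graph description}\label{sec:urn}

Let $\Gamma_u\sim\Gam(w_u)$ and $\Gamma_u'\sim\Gam(\Lambda_u-w_u)$, $u\ge1$, be independent. Put
\[
\psi_u=\frac{\Gamma_u}{\Gamma_u+\Gamma_u'},\qquad
p(v,u)=\one_{\{u<v\}}\,\psi_u\prod_{u<k<v}(1-\psi_k).
\]
Then $\psi_1=1$, so $p(v,\cdot)$ is a probability distribution on $[v-1]$ for $v\ge2$. For $u\ge2$, the variable $\psi_u$ has law $\mathsf{Beta}(w_u,\Lambda_u-w_u)$, read as the unit mass at $0$ if $w_u=0$. We write $\Prob_\psi$ and $\E_\psi$ for conditioning on all the Gamma variables.

The next result is a version of the representations in \cite{BBCS,Sen,GHHR}. We include the short proof.

\begin{proposition}[Urn representation of model (D)]\label{prop:urn}
Suppose that, under $\Prob_\psi$, the endpoints are independent and $e_{v,j}$ has law $p(v,\cdot)$. Then $(G_n)$ has the law of model (D).
\end{proposition}

\begin{proof}
Reveal the endpoints of all slots preceding $(v,j)$. Let $Z_k$ be the number of revealed slots that end at $k$. Let $Y_k$ be the number of revealed slots that belong to a vertex larger than $k$ and end at a vertex smaller than $k$. The likelihood of the revealed endpoints is $\prod_k\psi_k^{Z_k}(1-\psi_k)^{Y_k}$. Given these endpoints, the $\psi_k$ are therefore independent, and $\psi_k$ has law $\mathsf{Beta}(w_k+Z_k,\Lambda_k-w_k+Y_k)$ for $k\ge2$.

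Let $X_k=w_k+Z_k$ be the current weight of $k$. For $k<v$, all $m_{[k]}$ slots of the vertices in $[k]$ have been revealed, and they end in $[k-1]$. Hence
\[
X_{[k-1]}=w_{[k-1]}+m_{[k]}+Y_k=\Lambda_k-w_k+Y_k,
\]
and the conditional mean of $\psi_k$ is $X_k/X_{[k]}$. The conditional probability that $e_{v,j}=u$ is thus
\[
\frac{X_u}{X_{[u]}}\prod_{u<k<v}\frac{X_{[k-1]}}{X_{[k]}}=\frac{X_u}{X_{[v-1]}},
\]
as in model (D).
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Preliminaries on the inputs}

Under \eqref{eq:weak}, condition \eqref{eq:mean} is equivalent to uniform integrability:
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{v\le n}(m_v+w_v)\one_{\{m_v+w_v>K\}}=0.
\end{equation}
When it holds,
\begin{equation}\label{eq:LLN}
m_{[n]}/n\to\mu,\qquad w_{[n]}/n\to\chi\kappa,\qquad m_v+w_v=\Lambda_v-\Lambda_{v-1}=o(v).
\end{equation}

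\begin{lemma}[Truncation in models (F) and (G)]\label{lem:trunc}
Assume \eqref{eq:weak}. The truncated inputs satisfy \eqref{eq:weak} with the same $\nu$. They satisfy \eqref{eq:mean} if and only if the original inputs do, and in that case only finitely many out-degrees are changed.
\end{lemma}

\begin{proof}
We have $\liminf n_v^+/v\ge\Prob(W>0)>0$. The empirical distributions are tight, so only $o(n)$ of the first $n$ out-degrees are changed. This proves the first claim. If either sequence satisfies \eqref{eq:mean}, then $\min\{m_v,n_v^+\}=o(v)$ by \eqref{eq:LLN}. Hence $m_v<n_v^+$ for all large $v$, and both sequences satisfy \eqref{eq:mean}.
\end{proof}

From now on, in models (F) and (G), $m_v$ denotes the truncated out-degree.

\subsection{Asymptotics of attachment probabilities}

Put $x_u=(u/n,m_u,w_u,\Gamma_u)$. Let $\rho$ be the law of $(A_\varnothing,M_\varnothing,W_\varnothing,\Gamma_\varnothing)$. For $x=(a,m,w,\gamma)$ and $x'=(a',m',w',\gamma')$, define
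\[
q(x',x)=\frac{\gamma}{\kappa}\,a^{\chi-1}(a')^{-\chi}\,\one_{\{0<a<a'\}}.
\]

\begin{lemma}[Attachment probabilities]\label{lem:p}
Assume \eqref{eq:weak} and \eqref{eq:mean}. Almost surely, the empirical distribution $\rho_n$ of $x_1,\dots,x_n$ converges weakly to $\rho$. Almost surely, for every $K\in\N$ and uniformly in $n/K<u\le n$ and $u<v\le n$,
\begin{equation}\label{eq:p}
p(v,u)=(1+o(1))\,\frac{q(x_v,x_u)}{n},\qquad
\sum_{u<k\le n}m_k\,p(k,u)=\Gamma_u\big(\lambda(u/n)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be bounded and continuous. The variables $h(m_u,w_u,\Gamma_u)$ are bounded and independent, so their average differs from its mean by $o(1)$ almost surely. The law $\Gam(w)$ depends continuously on $w\in[0,\infty)$, so by \eqref{eq:weak} the mean converges to $\E[h(M_\varnothing,W_\varnothing,\Gamma_\varnothing)]$. Thus the empirical distribution of $(m_u,w_u,\Gamma_u)_{u\le n}$ converges almost surely. Applying this at the times $\lfloor an\rfloor$, $a\in(0,1]$, gives $\rho_n\to\rho$.

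The variables $\Gamma_u+\Gamma_u'$ and $\Gamma_{[n]}$ have laws $\Gam(\Lambda_u)$ and $\Gam(w_{[n]})$, and both shapes grow linearly. By Chernoff's bound and the Borel--Cantelli lemma, almost surely,
\[
(\Gamma_u+\Gamma_u')/u\to\kappa,\qquad \Gamma_{[n]}/n\to\chi\kappa.
\]
In particular $\Gamma_u=o(u)$, so $\psi_u\to0$. Both $\psi_u$ and $-\log(1-\psi_u)$ therefore equal $(1+o(1))\Gamma_u/(\kappa u)$.

If $y_k\ge0$ and $y_{[n]}/n\to y$, then summation by parts gives, for fixed $\beta$,
\begin{equation}\label{eq:parts}
\frac1n\sum_{u<k\le v}y_k\,(k/n)^{-\beta}=y\int_{u/n}^{v/n}b^{-\beta}\,db+o(1),
\end{equation}
uniformly in $n/K<u\le v\le n$. Taking $y_k=\Gamma_k$ and $\beta=1$ shows that
\[
\prod_{u<k<v}(1-\psi_k)=(1+o(1))(u/v)^\chi.
\]
This proves the first formula in \eqref{eq:p}. For the second, use \eqref{eq:parts} with $y_k=m_k$ and $\beta=\chi$, together with the identity $\frac{\mu}{\kappa}a^{\chi-1}\int_a^1b^{-\chi}\,db=\lambda(a)$.
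\end{proof}

\subsection{Shapes of neighbourhoods}

Fix $r\ge1$. A \emph{shape} is a finite ordered rooted tree $\tr$ of height at most $r$. Each of its non-root nodes has type $\Old$ or $\Young$, and children of type $\Old$ precede their siblings of type $\Young$. We write $V=V(\tr)$ for its set of nodes and $V^\circ$ for the \emph{interior} nodes, those at depth less than $r$.

Suppose that $B_r(v)$ is a tree containing no seed vertex. We order the children of each vertex $u$ as follows. First come the children older than $u$, in the order of the slots of $u$ that lead to them. Then come the younger children, in increasing order. This gives a shape $\tr$ and distinct \emph{labels} $\mathbf v=(v_\omega)_{\omega\in V}$.

The \emph{code} of such a ball is its shape together with its vector of marks. Every other ball has code $\dagger$. Codes lie in the Polish space
\[
\mathcal C_r=\{\dagger\}\sqcup\bigsqcup_{\tr}\Xi^{V(\tr)}.
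\]
The ball $B_r(\varnothing)$ of the limit is coded in the same way, with children of type $\Old$ in the order in which they were sampled. Let $\mathsf L$ be the law of its code, so that $\mathsf L(\{\dagger\})=0$.

For a continuous $\phi:\mathcal C_r\to[0,1]$, let $N_n(\tr,\phi)$ be the sum of $\phi(\text{code of }B_r(v))$ over all $v\in[n]$ whose ball has shape $\tr$. The following standard observation needs no bound on the degrees.

\begin{lemma}[Changing a few edges]\label{lem:edit}
Let two graphs on $[n]$ have the same seed and inputs, and endpoints that differ in at most $k$ slots. Put $C_\tr=6r|V|^r$. At most $C_\tr k$ vertices have a ball of shape $\tr$ in one of the graphs without having the same shape and labels in the other. In particular, the two values of $N_n(\tr,\phi)$ differ by at most $C_\tr k$.
\end{lemma}

\begin{proof}
Let $T$ consist of the owners of the differing slots and their endpoints in both graphs, so that $|T|\le3k$. Suppose that $B_r(v)$ has shape $\tr$ in the first graph. If no interior vertex of the ball lies in $T$, then the ball is the same in the second graph.

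Otherwise, $v$ is joined to $T$ in the first graph by a path of length less than $r$ through interior vertices. These vertices have degree at most $|V|$, so there are at most $3k\,r|V|^r$ such $v$. Exchanging the two graphs gives the claim.
\end{proof}

\section{Local convergence of model (D)}\label{sec:local}

In this section we assume \eqref{eq:weak} and \eqref{eq:mean}, and construct model (D) by Proposition \ref{prop:urn}.

\subsection{The law of a neighbourhood in the limit}

Fix a shape $\tr$. For an edge $f$ of $\tr$, let $f^+$ and $f^-$ be its younger and older endpoints, as prescribed by the types. For $\omega\in V^\circ$, let $k_\omega$ be the number of its children of type $\Old$, plus one if $\omega$ has type $\Young$.

Let $\mathbf x=(x_\omega)_{\omega\in V}$, with $x_\omega=(a_\omega,m_\omega,w_\omega,\gamma_\omega)$. Let $I(\mathbf x)$ be the indicator that siblings of type $\Young$ have increasing ages. Define
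\begin{equation}\label{eq:g}
g_\tr(\mathbf x)=I(\mathbf x)\prod_{f}q(x_{f^+},x_{f^-})
\prod_{\omega\text{ of type }\Young}m_\omega
\prod_{\omega\in V^\circ}\one_{\{m_\omega=k_\omega\}}\,e^{-\gamma_\omega\lambda(a_\omega)}.
\end{equation}

\begin{lemma}[Density of a neighbourhood in the RPPT]\label{lem:density}
On the event that $B_r(\varnothing)$ has shape $\tr$, the marks and strengths of its nodes have density $g_\tr$ with respect to $\rho^{\otimes V}$.
\end{lemma}

\begin{proof}
Multiplying the law $\Gam(w)$ by $\gamma$ gives $w$ times the law $\Gam(w+1)$. Since $\E[W]=\chi\kappa$, a child of type $\Old$ of a node with data $x$ has law $q(x,x')\rho(dx')$.

Since $\mu/\kappa=1-\chi$, the children of type $\Young$ form a Poisson process with intensity $m'q(x',x)\rho(dx')$, whose total mass is $\gamma\lambda(a)$. Listed by age, the points of this process have density $e^{-\gamma\lambda(a)}$ times the product of their intensities.

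The root has law $\rho$. Multiplying these factors over the interior nodes gives \eqref{eq:g}.
\end{proof}

For $K\in\N$, let $g_\tr^K$ be $g_\tr$ multiplied by the indicator that $a_\omega>1/K$, $m_\omega\le K$ and $\gamma_\omega<K$ for all $\omega\in V$. This function is bounded. It is continuous except where two ages coincide, an age equals $1/K$, or a strength equals $K$; all these sets are $\rho^{\otimes V}$-null. Moreover, $g_\tr^K\uparrow g_\tr$ almost everywhere as $K\to\infty$.

\subsection{Lower bounds on neighbourhood probabilities}

\begin{lemma}[Labelled neighbourhoods]\label{lem:lower}
Fix $\tr$ and $K$. There are $\eta_n\in[0,1]$, depending on the inputs and the Gamma variables, with $\eta_n\to0$ almost surely and with the following property. For every vector $\mathbf v\in[n]^V$ of distinct labels,
\[
\Prob_\psi\big(B_r(v_\varnothing)\text{ has shape $\tr$ and labels }\mathbf v\big)
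\ge(1-\eta_n)\,n^{1-|V|}\,g_\tr^K(\mathbf x_{\mathbf v}),
\]
where $\mathbf x_{\mathbf v}=(x_{v_\omega})_{\omega\in V}$.
\end{lemma}

\begin{proof}
We may assume that $n>Kn_0$ and $g_\tr^K(\mathbf x_{\mathbf v})>0$. Then no label lies in the seed, and the order of the labels is consistent with the shape.

For each node $\omega$ of type $\Young$, choose the slot of $v_\omega$ that is to lead to its parent. There are $\prod_{\omega\text{ of type }\Young}m_{v_\omega}$ such choices. For each interior node, assign its remaining slots, in order, to its children of type $\Old$. This uses all of its slots, because $m_{v_\omega}=k_\omega$.

Consider the event that the $|V|-1$ assigned slots have the prescribed endpoints, and that every other slot avoids $\{v_\omega:\omega\in V^\circ\}$. On this event the ball has shape $\tr$ and labels $\mathbf v$. Different choices give disjoint events. By conditional independence, each of them has probability at least
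\[
\prod_fp(v_{f^+},v_{f^-})\ \prod_{v\le n}\Big(1-\sum_{\omega\in V^\circ}p(v,v_\omega)\Big)^{m_v},
\]
where we have extended the second product to all slots.

By \eqref{eq:p}, the first product is $(1+o(1))\,n^{1-|V|}\prod_fq(x_{v_{f^+}},x_{v_{f^-}})$. Since $v_\omega>n/K$ and $\Gamma_{v_\omega}<K$, each sum in the second product is $O(1/n)$. By \eqref{eq:p} again, the second product therefore equals
\[
\exp\Big(-(1+o(1))\sum_{\omega\in V^\circ}\sum_{v\le n}m_v\,p(v,v_\omega)\Big)
=(1+o(1))\prod_{\omega\in V^\circ}e^{-\Gamma_{v_\omega}\lambda(v_\omega/n)}.
\]
All error terms are uniform in $\mathbf v$. Summing over the choices of slots gives the claim.
\end{proof}

\begin{proposition}[Almost sure lower bound]\label{prop:D}
For every shape $\tr$ and every continuous $\phi:\mathcal C_r\to[0,1]$, model (D) satisfies
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{N_n(\tr,\phi)}n\ge\int_{\Xi^{V(\tr)}}\phi\,d\mathsf L\qquad\text{almost surely.}
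\end{equation}
\end{proposition}

\begin{proof}
We regard $\phi$ as a function of $\mathbf x$ that ignores the strengths. Sum the bound of Lemma \ref{lem:lower} over $\mathbf v$. Only a fraction $O(1/n)$ of the vectors in $[n]^V$ has a repeated label, so
\[
\frac1n\E_\psi[N_n(\tr,\phi)]\ge(1-\eta_n)\int\phi\,g_\tr^K\,d\rho_n^{\otimes V}-O(1/n).
\]
By Lemma \ref{lem:p}, the right side converges almost surely to $\int\phi\,g_\tr^K\,d\rho^{\otimes V}$. Letting $K\to\infty$ and using Lemma \ref{lem:density}, we obtain \eqref{eq:liminf} with $\E_\psi[N_n(\tr,\phi)]$ in place of $N_n(\tr,\phi)$.

Under $\Prob_\psi$, the count is a function of $m_{[n]}=O(n)$ independent endpoints. By Lemma \ref{lem:edit}, changing one of them changes the count by at most $C_\tr$. McDiarmid's bounded differences inequality \cite{McD} gives, for every $\eps>0$,
\[
\Prob_\psi\big(|N_n(\tr,\phi)-\E_\psi[N_n(\tr,\phi)]|\ge\eps n\big)
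\le2\exp\Big(-\frac{2\eps^2n^2}{C_\tr^2\,m_{[n]}}\Big).
\]
These bounds are summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Coupling between attachment rules}\label{sec:coupling}

In this section we again assume \eqref{eq:weak} and \eqref{eq:mean}.

\subsection{The contraction estimate}

\begin{lemma}[Contraction]\label{lem:contr}
Suppose that $0\le y_n\le\Lambda_n$ and
\[
y_n\le\sum_{n_0<v\le n}m_v\frac{y_{v-1}}{\Lambda_{v-1}}+o(n).
\]
Then $y_n=o(n)$.
\end{lemma}

\begin{proof}
Let $\ell=\limsup y_n/n\le\kappa$. Then $\limsup y_v/\Lambda_v=\ell/\kappa$. Since $m_{[n]}/n\to\mu$, the hypothesis gives $\ell\le\mu\ell/\kappa=(1-\chi)\ell$. Hence $\ell=0$.
\end{proof}

\begin{proposition}[Coupling of asymptotically affine rules]\label{prop:coupling}
Two asymptotically affine rules with the same seed and inputs can be coupled so that
\[
\Delta_n=\#\{(v,j):v\le n,\ e_{v,j}\ne e'_{v,j}\}=o(n)\qquad\text{almost surely.}
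\]
\end{proposition}

\begin{proof}
Primes refer to the second rule. Suppose that both graphs have been built up to time $v-1$, and let $\mathcal F_{v-1}$ be their joint history. Moving one endpoint changes the vector of weights by at most $2$ in $\ell^1$, and both graphs have total weight $\Lambda_{v-1}$. Therefore
\[
\dtv(\pi_{v-1},\pi'_{v-1})\le\Delta_{v-1}/\Lambda_{v-1}.
\]
We glue together three couplings: a maximal coupling of $Q_v$ with $\pi_{v-1}^{\otimes m_v}$, the coordinatewise maximal coupling of $\pi_{v-1}^{\otimes m_v}$ with $(\pi'_{v-1})^{\otimes m_v}$, and a maximal coupling of $(\pi'_{v-1})^{\otimes m_v}$ with $Q'_v$. Each graph then evolves according to its own rule. The increment $D_v=\Delta_v-\Delta_{v-1}\in[0,m_v]$ satisfies
\begin{equation}\label{eq:drift}
\E[D_v\mid\mathcal F_{v-1}]\le m_v\frac{\Delta_{v-1}}{\Lambda_{v-1}}+m_v(\eps_v+\eps_v').
\end{equation}

We claim that, almost surely,
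\[
\sum_{n_0<v\le n}m_v(\eps_v+\eps_v')=o(n)\qquad\text{and}\qquad
\sum_{n_0<v\le n}\big(D_v-\E[D_v\mid\mathcal F_{v-1}]\big)=o(n).
\]
Fix $K$. In the first sum, the terms with $m_v\le K$ contribute $o(n)$ because both rules are asymptotically affine. In the second sum, they form a martingale with bounded increments, which is $o(n)$ by Azuma's inequality and the Borel--Cantelli lemma. In each sum, the other terms contribute at most $2\sum_{v\le n}m_v\one_{\{m_v>K\}}$ in absolute value. The claim follows from \eqref{eq:UI} by letting $K\to\infty$.

Summing \eqref{eq:drift} now shows that, almost surely, $\Delta_n$ satisfies the hypothesis of Lemma \ref{lem:contr}.
\end{proof}

\subsection{The six models are asymptotically affine}

For (F) and (G), we need to know that no vertex holds a positive share of the weight. The inclusion bound \eqref{eq:incl} below also follows from the majorization results of Yu \cite{Yu}.

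\begin{lemma}[No dominant vertex]\label{lem:max}
In models (F) and (G), $H_n=\max_{u\le n}X_u(n)$ is $o(n)$ almost surely.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{v-1}$, $m=m_v$ and $h=\max_u\pi(u)$. We first show that, for every $u<v$,
\begin{equation}\label{eq:incl}
\Prob(v\text{ chooses }u\mid G_{v-1})\le mh.
\end{equation}
We may assume that $mh<1$. In model (F), if the first $j$ slots avoid $u$, then the next one chooses $u$ with probability at most $h/(1-jh)$. So $u$ is avoided with probability at least
\[
\prod_{j=0}^{m-1}\frac{1-(j+1)h}{1-jh}=1-mh.
\]

In model (G), let $\sigma_k$ be the $k$-th elementary symmetric polynomial in $(\pi(u'))_{u'\ne u}$. The probability in \eqref{eq:incl} equals $\pi(u)\sigma_{m-1}/(\pi(u)\sigma_{m-1}+\sigma_m)$. Summing over the sets $A$ of size $m-1$ that do not contain $u$, we have
\[
m\sigma_m=\sum_A\big(1-\pi(u)-\pi(A)\big)\prod_{u'\in A}\pi(u')\ge(1-mh)\,\sigma_{m-1}.
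\]
The probability is therefore at most $h/(h+(1-mh)/m)=mh$. This proves \eqref{eq:incl}.

In both models the weight of $u$ increases by at most one per step. By \eqref{eq:incl},
\[
X_u(n)\le w_u+\sum_{n_0<v\le n}m_v\frac{H_{v-1}}{\Lambda_{v-1}}+R_u(n),
\]
where $R_u$ is a centred martingale with increments bounded by $1$. Azuma's inequality gives $\Prob(\max_{u\le n}R_u(n)>\eps n)\le ne^{-\eps^2n/2}$ for every $\eps>0$, which is summable. Also $\max_{u\le n}w_u=o(n)$ by \eqref{eq:LLN}. So Lemma \ref{lem:contr} applies to $H_n$ almost surely.
\end{proof}

\begin{proposition}\label{prop:six}
Models (A), (B), (D), (E), (F) and (G) are asymptotically affine.
\end{proposition}

\begin{proof}
We have $\eps_v\le1$, and the upper density of $\{v:m_v+w_v>K\}$ tends to $0$ as $K\to\infty$. It therefore suffices to show that, for each $K$, almost surely $\eps_v\to0$ along the vertices with $m_v+w_v\le K$. In model (E), $\eps_v=0$.

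In models (A), (B) and (D), condition on the slots preceding $(v,j)$. The law of $e_{v,j}$ is proportional to $(X_u(v-1))_{u<v}$ plus a non-negative measure of mass at most $j-1+w_v\le K$. It is thus within $K/\Lambda_{v-1}$ of $\pi_{v-1}$ in total variation. Coupling slot by slot gives $\eps_v\le K^2/\Lambda_{v-1}\to0$.

In models (F) and (G), every tuple of distinct vertices is at least as likely under $Q_v$ as under $\pi_{v-1}^{\otimes m_v}$. So $\eps_v$ is at most the probability that $m_v$ independent samples from $\pi_{v-1}$ contain a repetition. This is at most $K^2H_{v-1}/\Lambda_{v-1}$, which tends to $0$ by Lemma \ref{lem:max}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:univ} and \ref{thm:iid}(b)}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The second assertion is Proposition \ref{prop:six}. For the first, couple the given rule with model (D) by Proposition \ref{prop:coupling}. By Lemma \ref{lem:edit}, the counts $N_n(\tr,\phi)$ in the two graphs differ by $o(n)$ almost surely. So \eqref{eq:liminf} holds for the given rule.

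Let $\mathsf L_n$ be the empirical distribution of the codes of $B_r(v)$, $v\in[n]$. Summing \eqref{eq:liminf} over the countably many shapes and using Fatou's lemma gives
\[
\liminf_{n\to\infty}\int\phi\,d\mathsf L_n\ge\int\phi\,d\mathsf L\qquad\text{almost surely.}
\]
The same holds for $1-\phi$, and both measures have mass one. Hence $\int\phi\,d\mathsf L_n\to\int\phi\,d\mathsf L$ almost surely. Using a countable convergence-determining family of functions $\phi$, we find that $\mathsf L_n\to\mathsf L$ weakly, almost surely.

Away from the isolated point $\dagger$, which has $\mathsf L$-measure zero, the marked ball is a continuous function of its code. So the empirical distribution of the marked $r$-balls converges almost surely, for every $r$. This is the required convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}(b)]
By the strong law of large numbers and Lemma \ref{lem:trunc}, the inputs satisfy \eqref{eq:weak} and \eqref{eq:mean} almost surely. Replace the age $v/n$ by $(v-U_v)/n$, where the $U_v$ are independent and uniform on $(0,1)$. Let $\widetilde{\mathsf L}_n$ be the unconditional law of the resulting code of $B_r(o_n)$. It suffices to show that $\dtv(\widetilde{\mathsf L}_n,\mathsf L)\to0$, since a maximal coupling then has the required property. Finitely many shapes carry almost all the mass of $\mathsf L$. So it is enough to prove that, for each shape $\tr$,
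\begin{equation}\label{eq:TV}
\sup_F\big(\mathsf L(F)-\widetilde{\mathsf L}_n(F)\big)\longrightarrow0,
\end{equation}
where $F$ ranges over the Borel subsets of $\Xi^{V(\tr)}$.

Conditionally on the inputs, couple $G_n$ with model (D) driven by the same inputs, truncated if $G_n$ follows (F) or (G). By Lemma \ref{lem:edit} and Proposition \ref{prop:coupling}, this changes $\widetilde{\mathsf L}_n(F)$ by at most $\E[\min\{1,C_\tr\Delta_n/n\}]\to0$. We may therefore work with this copy of model (D).

Fix $K$ and let $n>Kn_0$. Let $\tilde x_v$ be $x_v$ with the modified age and with the out-degree before truncation. Modifying the ages preserves the order of distinct labels. When the modified ages exceed $1/K$, it changes the continuous factors of \eqref{eq:g} by a factor $1+O(1/n)$. Moreover, almost surely no vertex $v>n/K$ is truncated once $n$ is large. Lemma \ref{lem:lower} thus remains true with $\tilde{\mathbf x}_{\mathbf v}$ in place of $\mathbf x_{\mathbf v}$, after enlarging $\eta_n$. We take $\eta_n=1$ if some $v>n/K$ is truncated, and still have $\eta_n\to0$ almost surely.

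The variables $\tilde x_v$, $n_0<v\le n$, are independent, and $\tilde x_v$ has law $\rho$ conditioned on $\lceil na\rceil=v$. Summing over vectors of distinct labels, we obtain
\begin{align*}
\widetilde{\mathsf L}_n(F)
&\ge\E\Big[(1-\eta_n)\,n^{-|V|}\sum_{\mathbf v}(\one_Fg_\tr^K)(\tilde{\mathbf x}_{\mathbf v})\Big]\\
&\ge\int\one_F\,g_\tr^K\,d\rho^{\otimes V}-\|g_\tr^K\|_\infty\Big(\E[\eta_n]+\frac{|V|^2}{n}\Big).
\end{align*}
By Lemma \ref{lem:density}, the upper limit of the left side of \eqref{eq:TV} is at most $\int(g_\tr-g_\tr^K)\,d\rho^{\otimes V}$. This tends to $0$ as $K\to\infty$.
\end{proof}

\section{Necessity of the condition on the mean}\label{sec:nec}

In this section we assume only \eqref{eq:weak}, and $G_n$ follows one of the six models.

For $S\subseteq[n]$, let $\partial S$ be the set of vertices of $G_n$ with a neighbour in $S$. If $v$ is adjacent to $s$, then $B_2(v)$ contains all the neighbours of $s$. Each $s\in S$ therefore has at most $k$ neighbours $v$ with $|B_2(v)|\le k$, and
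\begin{equation}\label{eq:count}
\#\{v\in\partial S:|B_2(v)|\le k\}\le k|S|.
\end{equation}
To apply this, we need to know that a new vertex is likely to hit a set of large weight.

\begin{lemma}[Hitting a set]\label{lem:hit}
Let $v>n_0$, and let $S\subseteq[v-1]$ be determined by the history up to time $v-1$. Put $S^c=[v-1]\setminus S$. Given that history, the probability that $v$ sends no edge to $S$ is at most each of
\begin{equation}\label{eq:hit}
\pi_{v-1}(S^c)+\frac{w_v}{\Lambda_{v-1}}
\qquad\text{and}\qquad
\Big(1+\frac{m_vX_S(v-1)}{\Lambda_v}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi=\pi_{v-1}$ and $m=m_v$. In all models except (G), the first bound follows by looking only at the first slot. For the second bound, note that the normalizing constants at step $v$ are at most $\Lambda_v$. So, given that the earlier slots missed $S$, each slot hits $S$ with probability at least $z=X_S(v-1)/\Lambda_v$. It remains to use $(1-z)^m\le(1+mz)^{-1}$.

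In model (G), let $\sigma_k$ be the $k$-th elementary symmetric polynomial in $(\pi(u))_{u\in S^c}$. If $\sigma_m=0$, then $S$ cannot be missed. Otherwise, compare the samples that miss $S$ with those that meet it exactly once. Since $m\sigma_m\le\pi(S^c)\sigma_{m-1}$, the probability of missing $S$ is at most
\[
\frac{\sigma_m}{\sigma_m+\pi(S)\sigma_{m-1}}\le\frac{\pi(S^c)}{\pi(S^c)+m\pi(S)}.
\]
This is at most $\pi(S^c)$, and at most $(1+m\pi(S))^{-1}$. Both bounds follow.
\end{proof}

\subsection{Unbounded average weight}

\begin{proposition}\label{prop:unbounded}
Let $n\to\infty$ along a sequence on which $\Lambda_{\lfloor\eps n\rfloor}/n\to\infty$ for every $\eps\in(0,1)$. Then $|B_2(o_n)|\to\infty$ in probability along that sequence.
\end{proposition}

\begin{proof}
Fix $k,K\in\N$ and $\eps\in(0,1)$, and let $n>n_0/\eps$. Put
\[
L=\{u:\eps n<u\le n,\ m_u+w_u\le K\},\qquad S=[n]\setminus L.
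\]
We claim that
\begin{equation}\label{eq:claim}
\max_{v\in L}\Prob\big(v\notin\partial S,\ |B_2(v)|\le k\big)\longrightarrow0.
\end{equation}

\emph{Models (A), (B), (D) and (E).} For fixed $u$, the process $(\pi_v(u))_{v\ge u}$ is a supermartingale. Indeed, during step $v$, the share of $u$ in the total weight of $[v-1]$ keeps its conditional mean. In (A), (B) and (D) this is because each slot is either a loop, which does not change the share, or a P\'olya urn draw. In (E) it is because each of the $m_v$ slots hits $u$ with probability $\pi_{v-1}(u)$. Adding the weight of $v$ to the denominator can then only lower the share.

For $u\in L$ we have $\pi_u(u)\le K/\Lambda_u$. Hence the first bound in \eqref{eq:hit} gives, for $v\in L$,
\[
\Prob(v\notin\partial S)\le\sum_{u\in L,\ u<v}\frac K{\Lambda_u}+\frac K{\Lambda_{v-1}}
\le\frac{(n+1)K}{\Lambda_{\lfloor\eps n\rfloor}}\longrightarrow0.
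\]

\emph{Models (F) and (G).} For $v\in L$, let $T=\{u\in L:u<v,\ X_u(v-1)\le K+k\}$. This set has weight at most $n(K+k)$. By the first bound in \eqref{eq:hit}, vertex $v$ has a neighbour in $[v-1]\setminus T$, except with probability at most $(n+1)(K+k)/\Lambda_{\lfloor\eps n\rfloor}\to0$. Such a neighbour either lies in $S$ or has received more than $k$ edges. In these two models those edges come from distinct vertices, so in the latter case $|B_2(v)|>k$. This proves \eqref{eq:claim}.

By \eqref{eq:count}, \eqref{eq:claim} and \eqref{eq:weak},
\[
\limsup\Prob(|B_2(o_n)|\le k)\le(k+1)\limsup\frac{|S|}n\le(k+1)\big(\eps+\Prob(M+W\ge K)\big).
\]
Now let $\eps\downarrow0$ and $K\to\infty$.
\end{proof}

\subsection{Bounded average weight}

\begin{proposition}\label{prop:bounded}
Suppose that $\Lambda_n\le Cn$ for all $n$, and that \eqref{eq:mean} fails. Then the sequence $|B_2(o_n)|$ is not tight.
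\end{proposition}

\begin{proof}
Since \eqref{eq:UI} fails, there are $c>0$ and sequences $t=t_i\to\infty$ and $K_i\to\infty$ such that the sets $S=\{u\le t:m_u+w_u>K_i\}$ satisfy $m_S+w_S\ge2ct$. Note that $|S|\le Ct/K_i=o(t)$.

Put $n=2t$. We show that $\E|\partial S|\ge c'n$ for some $c'>0$ and all large $i$. By \eqref{eq:count}, this gives $\liminf_i\Prob(|B_2(o_n)|>k)\ge c'$ for every $k$, which proves the proposition.

Suppose first that $w_S\ge ct$. By the second bound in \eqref{eq:hit}, each $v\in(t,2t]$ misses $S$ with probability at most $(1+c/(2C))^{-1}$. This gives the required bound.

Otherwise $m_S\ge ct$. Let $\eps=c/(2C)$ and $S'=\{v\in S:v>\eps t\}$. Then $m_{S'}\ge ct-C\eps t=ct/2$. Fix $u\le\eps t$, and apply the second bound in \eqref{eq:hit} to the set $\{u\}$, successively for all $v\in S'$. We obtain
\[
\Prob(u\notin\partial S)\le\prod_{v\in S'}\Big(1+\frac{m_vw_u}{Ct}\Big)^{-1}\le\Big(1+\frac{c\,w_u}{2C}\Big)^{-1}.
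\]
Choose $w_\star>0$ with $\Prob(W>w_\star)>0$. By \eqref{eq:weak}, the proportion of $u\le\eps t$ with $w_u>w_\star$ stays bounded away from zero. So again $\E|\partial S|\ge c'n$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:iid}}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By Lemma \ref{lem:trunc}, we may work with the truncated inputs in models (F) and (G). Theorem \ref{thm:univ} shows that (i) implies (ii), with limit $\RPPT(M,W)$. The size of the ball of radius two is a continuous function on $\mathcal G_\star$, so (ii) implies (iii) by bounded convergence.

Suppose that (i) fails. If $\Lambda_n/n$ is bounded, then (iii) fails by Proposition \ref{prop:bounded}. Otherwise, choose $t_i\to\infty$ with $b_i=\Lambda_{t_i}/t_i\to\infty$, and put $n_i=t_i\lceil\sqrt{b_i}\,\rceil$. For each $\eps\in(0,1)$ and all large $i$,
\[
\Lambda_{\lfloor\eps n_i\rfloor}/n_i\ge b_i/\lceil\sqrt{b_i}\,\rceil\longrightarrow\infty.
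\]
So (iii) fails by Proposition \ref{prop:unbounded}.

Finally, if $\E[M+W]=\infty$, then \eqref{eq:weak} and Fatou's lemma give $\Lambda_n/n\to\infty$. Proposition \ref{prop:unbounded} then applies along the full sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Almost every realization of the inputs satisfies \eqref{eq:weak}. If $\E[M+W]<\infty$, almost every realization also satisfies \eqref{eq:mean}. Applying Theorem \ref{thm:det} conditionally on the inputs gives (a) and, by bounded convergence, (c). Part (b) was proved in Section \ref{sec:coupling}.
\end{proof}

\end{document}
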